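\documentclass[11pt,a4paper]{llncs}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand\zz{\ensuremath{\mathbb{Z}}}
\newcommand\nn{\ensuremath{\mathbb{N}}}
\newcommand\qq{\ensuremath{\mathbb{Q}}}
\newcommand\rr{\ensuremath{\mathbb{R}}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\mainmatter
\title{Almost Polynomial Hitting Sets for Sums of Powers, with Applications to Lacunary Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Hitting sets for sums of powers}
\maketitle

\begin{abstract}
We construct explicit hitting sets for polynomials in $n$ variables of the form
$\sum_{j=1}^t c_j X^{\alpha_j} Q_j^{\beta_j}$, where the $X^{\alpha_j}$ are monomials and the $Q_j$ have degree at most $\delta$.
For real coefficients their size is $n^{O(\delta)}\,t^{O(\delta\log\log t)}$, whatever the exponents.
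Over other fields of characteristic zero, the size is multiplied by the degree.
The best earlier bound, due to Forbes (2015), has $\delta\log t$ in the exponent of both $n$ and the degree.

As a consequence, the factors of bounded degree of a lacunary polynomial in any number of variables can be found in deterministic time $L^{O(\log\log L)}$, where $L$ is the length of the input.
The proof uses shifted partial derivatives to bound the Hilbert function of a face of the Newton polytope, and then isolates a vertex in $O(\log\log t)$ rounds.
\end{abstract}

\section{Introduction}

A hitting set for a class of polynomials is a finite set of points on which no nonzero member of the class vanishes identically.
Small explicit hitting sets give both deterministic identity tests and circuit lower bounds~\cite{HS82,KI04,Agra05}.
For restricted circuits the lower bound is usually found first.
Turning its proof into a hitting set tends to cost a logarithmic factor in the exponent.
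In this paper we reduce that factor to a double logarithm for the expressions
\begin{equation} \label{expression}
\sum_{j=1}^t c_j X^{\alpha_j} Q_j^{\beta_j}.
\end{equation}
Here $X=(X_1,\ldots,X_n)$, the $c_j$ are constants, $\alpha_j\in\nn^n$, $\beta_j\in\nn$, and each $Q_j$ is a polynomial of degree at most $\delta$.

Koiran~\cite{Koi09} gave hitting sets for the case $n=1$, $Q_j=a+bX$, and asked what happens when the linear function depends on $j$.
In one variable and over the reals, hitting sets for this more general form follow from the real root bounds of~\cite{KPT15}.
With many variables the problem is much harder.
Already for $\alpha_j=0$ we obtain the sums of powers of low degree polynomials, the model for which Kayal introduced shifted partial derivatives~\cite{Kayal12}.

The monomials in~(\ref{expression}) come from factorization.
Testing whether a low degree polynomial divides a sparse polynomial leads to expressions of this kind, in two variables~\cite{KaKoi05} as well as in many~\cite{Forbes15}.

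\subsection{Statement of the Results}

Throughout the paper $n\geq 2$, $t\geq 4$, $\delta\geq 1$, and logarithms are in base 2.

\begin{theorem} \label{simple_hit}
Given $n$, $t$ and $\delta$, one can construct a set of
$$n^{O(\delta)}\; t^{O(\delta\log\log t)}$$
integer points which is a hitting set for all real polynomials of the form~(\ref{expression}).

Given also $d$, one can construct a set of $(d+1)\,n^{O(\delta)}\,t^{O(\delta\log\log t)}$ integer points which is a hitting set for all polynomials of the form~(\ref{expression}) and of degree at most $d$, over every field of characteristic zero.

Both constructions are deterministic and take time polynomial in these bounds.
\end{theorem}

The first statement puts no restriction on the exponents or on the size of the coefficients.
For fixed $\delta$, the set has size polynomial in $n$ as long as $t\leq n^{1/\log\log n}$.
Theorem~\ref{hit_theorem} is slightly more general, since it allows several powers in each term.

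A polynomial is given in \emph{lacunary} form if it is given by the list of its nonzero terms, with coefficients and exponents in binary.
Its degree can then be exponential in the length of the input.

\begin{theorem} \label{factors}
Fix $\delta$. There is a deterministic algorithm which, given a nonzero $g\in\zz[X_1,\ldots,X_n]$ in lacunary form, computes all its irreducible factors over $\qq$ of degree at most $\delta$, with their multiplicities.
It runs in time $L^{O(\log\log L)}$, where $L\geq n$ is the length of the input.
\end{theorem}

These bounds are not polynomial. We come back to this point in Section~\ref{remarks}.

\subsection{Main Ideas and Connections to Previous Work}

The closest earlier work is by Forbes~\cite{Forbes15}.
He showed that after a translation, a nonzero polynomial of the form~(\ref{expression}) has a monomial in only $O(\delta\log t)$ variables.
Trying all such sets of variables gives a hitting set of size $(nd)^{O(\delta\log t)}$.
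For $\delta\geq 2$ this has remained the best general bound, even without the monomials $X^{\alpha_j}$; see the account in~\cite{KST26}.
Better results are known in two situations.
If $\alpha_j=0$ and the exponent is large compared to $t$, the abc theorem gives polynomial size~\cite{KST26}.
If $\delta=1$, the expression can be converted into a read-once branching program, as in~\cite{Saxena08}, and the exponent $\log\log$ follows from~\cite{FSS14}.
For sums of powers of linear forms, polynomial size was reached recently~\cite{BLMSSS26}.
The results for $\delta=1$ rest on low rank of matrices of coefficients or of partial derivatives.
These ranks can be exponential for a single power of a quadratic form.

We keep the first step of Forbes's proof, a bound on the dimension of shifted partial derivatives after a translation, but we use it differently.
The operators $X^\gamma\partial^\gamma$ of order at most $k$ multiply the coefficient of $X^m$ by an arbitrary polynomial of degree at most $k$ in $m$.
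The dimension of the space that they generate is therefore the Hilbert function of the set of exponents.
Suppose that the exponents on some face of the Newton polytope are pairwise at distance at least $4(\delta+1)k$.
We show that the Hilbert function of this face in degree $k$ is then at most $4t^2$, \emph{whatever the value of $k$}.
A set with a small Hilbert function has few short differences, so one weight vector with small entries can be made nonzero on all of them.
This weight selects a smaller face whose points are further apart.
After $O(\log\log t)$ rounds only a vertex is left.

Two ingredients of this scheme are borrowed.
Counting shifts of leading monomials that are far apart is standard in depth-four lower bounds~\cite{GKKS14,KSS14}.
Isolating a vertex by eliminating longer and longer vectors is the method of Fenner, Gurjar and Thierauf~\cite{FGT16} and of Gurjar, Thierauf and Vishnoi~\cite{GTV21}.
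In those papers, short vectors are counted using the combinatorics of a particular polytope.
The new point here is that a bound on shifted partial derivatives is enough to count them.

Low degree factors of lacunary polynomials can be found in deterministic polynomial time in one variable~\cite{Len99} and in any fixed number of variables~\cite{KaKoi06}.
For arbitrary $n$, Grenet~\cite{Grenet16} reduced the problem to sparse polynomials of polynomial degree.
For these, Kumar, Ramanathan and Saptharishi~\cite{KRS24} gave a deterministic quasi-polynomial algorithm, and Dutta, Sinhababu and Thierauf~\cite{DST24} showed that the bottleneck is identity testing for~(\ref{expression}).
Polynomial time is known when the input has bounded individual degree~\cite{CS26}.
We obtain Theorem~\ref{factors} by feeding Theorem~\ref{hit_theorem} into versions of these reductions.
The ideas behind the reductions are due to the authors just cited; we include short proofs for completeness.

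\subsection{Organization of the paper}

Section~\ref{background} collects elementary facts on weights and Hilbert functions.
In Section~\ref{hilbert_section} we prove the bound on the Hilbert function of a face.
The hitting sets are constructed in Section~\ref{hitting} and applied to factorization in Section~\ref{factor_section}.
Section~\ref{remarks} discusses extensions and open problems.

\section{Background} \label{background}

Let $K$ be a field of characteristic zero.
We write $|v|$ for the $\ell_1$ norm of $v\in\zz^n$, and all distances refer to this norm.
We set $\Delta_k=\{\gamma\in\nn^n : |\gamma|\leq k\}$.
The \emph{support} of a polynomial is the set of exponents of its nonzero terms.

\subsection{Weights and Initial Forms}

Let $w\in\zz^n$. The weight of the monomial $X^m$ is $\langle w,m\rangle$.
The \emph{initial form} $\init_w(g)$ of a nonzero polynomial $g$ is the sum of its terms of smallest weight.
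For $w=(1,\ldots,1)$ it is the lowest homogeneous part of $g$.

\begin{lemma} \label{initial}
For nonzero polynomials $g_1,\ldots,g_e$, the span of the $\init_w(g_i)$ has dimension at most that of the span of the $g_i$.
\end{lemma}
\begin{proof}
Consider a nontrivial linear relation among some of the $g_i$, and the smallest weight of a term of the polynomials involved.
The component of that weight is a nontrivial relation among their initial forms.
So if the initial forms of a subfamily are independent, the subfamily is independent. \qed
\end{proof}

We need two standard hashing lemmas, from~\cite{KS01} and~\cite{FKS84}.

\begin{lemma} \label{hash}
Let $\pi:\{1,\ldots,n\}\to\{0,\ldots,n'-1\}$ be injective on a set $J$.
Let $V\subset\zz^n$ be a finite set of nonzero vectors whose coordinates outside $J$ vanish.
Let $q>n'|V|$ be a prime which exceeds the absolute values of all their coordinates.
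Then for some $b\in\{0,\ldots,q-1\}$, the weights $w_l=b^{\pi(l)}\bmod q$ satisfy $\langle w,v\rangle\neq 0$ for all $v\in V$.
\end{lemma}
\begin{proof}
For each $v\in V$, the polynomial $\sum_l v_l Z^{\pi(l)}$ is nonzero modulo $q$ and has degree less than $n'$.
Take for $b$ a residue which is a root of none of these polynomials. \qed
\end{proof}

\begin{lemma} \label{fks}
Let $q_0>n$ be prime and let $J\subseteq\{1,\ldots,n\}$ satisfy $|J|^2\leq n'$.
For some $a\in\{1,\ldots,q_0-1\}$, the map $\pi_a(l)=(al\bmod q_0)\bmod n'$ is injective on $J$.
\end{lemma}
\begin{proof}
If $l\neq l'$ and $\pi_a(l)=\pi_a(l')$, then $a(l-l')$ is congruent modulo $q_0$ to a nonzero multiple of $n'$ of absolute value less than $q_0$.
This happens for at most $2(q_0-1)/n'$ values of $a$, and $J$ has fewer than $n'/2$ pairs. \qed
\end{proof}

\subsection{Hilbert Functions of Finite Sets}

Let $S\subset\zz^n$ be finite and nonempty.
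Its \emph{Hilbert function} $h_S(k)$ is the dimension of the space of functions $S\to K$ given by polynomials of degree at most $k$.
For instance, $h_S(1)-1$ is the dimension of the affine hull of $S$.
A monomial of degree at most $k+k'$ is a product of monomials of degrees at most $k$ and $k'$, so
\begin{equation} \label{submult}
h_S(k+k')\leq h_S(k)\,h_S(k').
\end{equation}
When $k$ is large we can say more.

\begin{lemma} \label{growth}
If $a\geq 2$ is an integer and $h_S(a^2)<2^a$, then $h_S(a^4)\leq h_S(a^2)^4$.
\end{lemma}
\begin{proof}
Fix a monomial order which refines the degree.
Let $\Lambda\subset\nn^n$ be the set of exponents which are not leading exponents of polynomials vanishing on $S$.
Then $h_S(k)=|\Lambda\cap\Delta_k|$ for all $k$~\cite[Chapter~9]{CLO}.
Moreover, if $\gamma\in\Lambda$ and $0\leq\gamma'\leq\gamma$ coordinatewise, then $\gamma'\in\Lambda$.

Every $\gamma\in\Lambda$ has fewer than $a$ nonzero coordinates, since otherwise $\Lambda\cap\Delta_a$ would contain $2^a$ vectors with entries 0 and 1.
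Suppose now that $\gamma\in\Lambda$ and $|\gamma|\leq a^4$.
Expand its coordinates in base $a$, so that $\gamma=\gamma_0+a\gamma_1+a^2\gamma_2+a^3\gamma_3$ with $\gamma_i\in\nn^n$ and the entries of $\gamma_0,\gamma_1,\gamma_2$ smaller than $a$.
Each $\gamma_i$ is at most $\gamma$ coordinatewise and has norm at most $a^2$.
Thus $\gamma$ is determined by four elements of $\Lambda\cap\Delta_{a^2}$. \qed
\end{proof}

\begin{lemma} \label{differences}
For every $\rho\in\nn$, at most $h_S(2\rho)^2$ distinct vectors of norm at most $\rho$ are differences of two points of $S$.
\end{lemma}
\begin{proof}
Let $V$ be the set of these vectors.
List the integers as $e_0,e_1,e_2,\ldots=0,1,-1,2,-2,\ldots$, and for $v\in V$ define $\iota(v)\in\nn^n$ by $v_l=e_{\iota(v)_l}$.
The polynomial
$$P_v(Y)=\prod_{l=1}^n\ \prod_{i<\iota(v)_l}(Y_l-e_i)$$
has degree $|\iota(v)|\leq 2\rho$.
It is nonzero at $v'\in V$ exactly when $\iota(v')\geq\iota(v)$ coordinatewise.
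By triangularity, the $P_v$ are linearly independent on $V$.
Hence the $|V|$ functions $(m,m')\mapsto P_v(m-m')$ are linearly independent on $S\times S$.
They have degree at most $2\rho$ in $m$ and in $m'$, so they lie in a space of dimension $h_S(2\rho)^2$. \qed
\end{proof}

\section{A Bound on the Hilbert Function} \label{hilbert_section}

We call \emph{$\delta$-term} a nonzero polynomial
$$T=cX^\alpha Q_1^{\beta_1}\cdots Q_m^{\beta_m},$$
where the product $R=Q_1\cdots Q_m$ is nonzero and has degree at most $\delta$.
The exponents are arbitrary nonnegative integers.
The nonzero summands of~(\ref{expression}) are $\delta$-terms.
Given $\delta$-terms $T_j$ with associated products $R_j$, we say that a point $p\in K^n$ is \emph{regular} if no coordinate of $p$ is zero and no $R_j$ vanishes at $p$.

The hitting set construction depends on these expressions mainly through the following property.

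\begin{definition}
A nonzero $g\in K[X]$ is \emph{$(t,\eta)$-thin} if for all $k,\lambda\in\nn$, the polynomials
$$X^{\mu+\gamma}\,\partial^\gamma g \qquad (\mu\in\Delta_\lambda,\ \gamma\in\Delta_k)$$
span a space of dimension at most $t\,|\Delta_{\lambda+\eta k}|$.
\end{definition}

\begin{lemma} \label{faces}
If $g$ is $(t,\eta)$-thin, so is $\init_w(g)$ for every $w\in\zz^n$.
\end{lemma}
\begin{proof}
The operator $X^{\mu+\gamma}\partial^\gamma$ sends $X^m$ to a scalar multiple of $X^{m+\mu}$.
So $X^{\mu+\gamma}\partial^\gamma\init_w(g)$ is either zero or the initial form of $X^{\mu+\gamma}\partial^\gamma g$.
Apply Lemma~\ref{initial}. \qed
\end{proof}

The first assertion of the next proposition is essentially in~\cite{Forbes15}.
The second is a Wronskian estimate, and it removes the dependence on the exponents.

\begin{proposition} \label{local}
Let $f=T_1+\cdots+T_e$ be a nonzero sum of $e\leq t$ $\delta$-terms, and let $p$ be a regular point.
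The lowest homogeneous part $g$ of $f(p+X)$ is $(t,\delta+1)$-thin and has degree at most $\delta t^2$.
\end{proposition}
\begin{proof}
Let $\theta_l=X_l\,\partial/\partial X_l$. For a $\delta$-term $T$ we have $\theta_lT=TB_l/R$ with $\deg B_l\leq\delta$. Therefore
$$\theta_l\Bigl(\frac{TA}{R^i}\Bigr)=\frac{T\,(B_lA+R\,\theta_lA-iA\,\theta_lR)}{R^{i+1}}$$
for any polynomial $A$.
The operator $X^\gamma\partial^\gamma$ is a polynomial of degree $|\gamma|$ in $\theta_1,\ldots,\theta_n$.
By induction we obtain, for $|\gamma|\leq k$,
\begin{equation} \label{derivative}
X^\gamma\partial^\gamma T=T\,R^{-k}A \quad\text{for some polynomial $A$ of degree at most $\delta k$.}
\end{equation}

Put $F(X)=f(p+X)$. Translating~(\ref{derivative}) by $p$ shows that for $\mu\in\Delta_\lambda$ and $\gamma\in\Delta_k$,
$$X^{\mu+\gamma}(p+X)^\gamma\,\partial^\gamma F=\sum_j (T_jR_j^{-k})(p+X)\cdot A_j$$
with polynomials $A_j$ of degree at most $\lambda+(\delta+1)k$.
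The left-hand sides therefore span a space of dimension at most $t\,|\Delta_{\lambda+(\delta+1)k}|$.
If $\partial^\gamma g\neq 0$, the lowest homogeneous part of the left-hand side is $p^\gamma X^{\mu+\gamma}\partial^\gamma g$, and $p^\gamma\neq 0$.
Lemma~\ref{initial} shows that $g$ is $(t,\delta+1)$-thin.

For the degree bound, we may discard and rescale terms so that $T_1,\ldots,T_e$ are linearly independent and still have sum $f$.
By the generalized Wronskian criterion~\cite{BD10}, there are $\gamma_1,\ldots,\gamma_e\in\Delta_{e-1}$ such that
$W=\det\bigl(X^{\gamma_i}\partial^{\gamma_i}T_j\bigr)_{i,j}$ is nonzero.
By~(\ref{derivative}),
$$W=A\prod_{j=1}^e T_jR_j^{-(e-1)} \quad\text{with } \deg A\leq\delta e(e-1).$$
Since $p$ is regular, $W$ vanishes at $p$ to order at most $\delta e(e-1)$.
On the other hand, replacing $T_1$ by $f$ in the first column does not change $W$.
Hence $W$ vanishes at $p$ to order at least $\deg g-(e-1)$.
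It follows that $\deg g\leq\delta e(e-1)+e-1\leq\delta t^2$. \qed
\end{proof}

We now come to the main estimate. Its conclusion depends neither on $k$, nor on $n$, nor on the degree.

\begin{proposition} \label{packing}
Let $g$ be $(t,\eta)$-thin with support $S$, where $\eta\geq 1$, and let $k\geq 1$.
If any two distinct points of $S$ are at distance at least $4\eta k$, then $h_S(k)\leq 4t^2$.
\end{proposition}
\begin{proof}
Write $g=\sum_{m\in S}g_mX^m$.
The operator $X^\gamma\partial^\gamma$ multiplies $X^m$ by $\prod_l m_l(m_l-1)\cdots(m_l-\gamma_l+1)$.
For $\gamma\in\Delta_k$, these products form a basis of the polynomials of degree at most $k$ in $m$.
So the $X^\gamma\partial^\gamma g$ with $\gamma\in\Delta_k$ span the space
$$E=\Bigl\{\sum_{m\in S}P(m)\,g_mX^m \;:\; \deg P\leq k\Bigr\},$$
whose dimension is $H=h_S(k)$. We may assume that $H\geq 2$.

Fix a monomial order. The nonzero elements of $E$ have $H$ distinct leading exponents $m^{(1)},\ldots,m^{(H)}$, and all of them belong to $S$.
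Every point of $m^{(i)}+\Delta_\lambda$ is the leading exponent of an element of $X^\mu E$ for some $\mu\in\Delta_\lambda$.
Since $g$ is thin,
\begin{equation} \label{union}
\Bigl|\,\bigcup_{i=1}^H\bigl(m^{(i)}+\Delta_\lambda\bigr)\Bigr|\leq t\,|\Delta_{\lambda+\eta k}|.
\end{equation}

Put $c=2\eta k$. Let $i\neq j$, and let $m^*$ be the coordinatewise maximum of $m^{(i)}$ and $m^{(j)}$.
The numbers $|m^*|-|m^{(i)}|$ and $|m^*|-|m^{(j)}|$ add up to $|m^{(i)}-m^{(j)}|\geq 2c$, so one of them is at least $c$.
Consequently
$$\bigl(m^{(i)}+\Delta_\lambda\bigr)\cap\bigl(m^{(j)}+\Delta_\lambda\bigr)\subseteq m^*+\Delta_{\lambda-c},$$
where $\Delta_{\lambda-c}$ is empty if $\lambda<c$.
By inclusion--exclusion and~(\ref{union}), for all $\lambda\in\nn$,
$$H\,|\Delta_\lambda|-\binom H2\,|\Delta_{\lambda-c}|\leq t\,|\Delta_{\lambda+\eta k}|.$$
Multiply by $z^\lambda$, where $0<z<1$, and sum over $\lambda\geq 0$.
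After division by $\sum_\lambda|\Delta_\lambda|z^\lambda=(1-z)^{-n-1}$ we get
$$H-\binom H2 z^c\leq t\,z^{-\eta k}.$$
The choice $z=H^{-1/c}$ gives $H/2\leq t\sqrt H$, that is, $H\leq 4t^2$. \qed
\end{proof}

\section{Hitting Set Construction} \label{hitting}

Given $n$, $t$ and $\delta$, we set
$$\eta=\delta+1,\qquad D=\delta t^2,\qquad N=4t^2,\qquad n'=(ND)^2.$$
Let $q_0$ be the least prime greater than $n(2n+1)^{4\eta}$, and let $q$ be the least prime greater than $n'N^{64\eta}$.
Then $q_0=n^{O(\delta)}$ and $q=t^{O(\delta)}$.

There are at most $(2n+1)^{4\eta}$ vectors of norm at most $4\eta$ in $\zz^n$.
By Lemma~\ref{hash}, applied with $\pi(l)=l-1$, exhaustive search finds in time $n^{O(\delta)}$ a vector $w^{(0)}\in\{0,\ldots,q_0-1\}^n$ such that
\begin{equation} \label{wzero}
\langle w^{(0)},v\rangle\neq 0\quad\text{for all $v\in\zz^n$ with } 0<|v|\leq 4\eta.
\end{equation}

Define a sequence of powers of 4 by $k_0=1$ and
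$$k_{i+1}=\begin{cases}4k_i&\text{if }\sqrt{k_i}\leq\log N,\\ k_i^2&\text{otherwise.}\end{cases}$$
Let $r$ be the first index for which $k_r\geq t^2$.
At most $\log\log N+1$ steps are of the first kind.
The squaring steps start from a value at least 4, so at most $\log\log t+1$ of them occur before index $r$.
Thus $r=O(\log\log t)$.

A \emph{seed} is a tuple $(a,b_1,\ldots,b_r)$ with $1\leq a<q_0$ and $0\leq b_i<q$.
It defines weight vectors $w^{(1)},\ldots,w^{(r)}$ by
$$w^{(i)}_l=b_i^{\pi_a(l)}\bmod q,$$
where $\pi_a$ is the map of Lemma~\ref{fks}.

\begin{theorem}[Isolation] \label{isolation}
Let $g$ be $(t,\eta)$-thin and of degree at most $D$.
For some seed, $\init_{w^{(r)}}\cdots\init_{w^{(1)}}\init_{w^{(0)}}(g)$ has a single term.
\end{theorem}
\begin{proof}
Put $g_0=\init_{w^{(0)}}(g)$ and $g_i=\init_{w^{(i)}}(g_{i-1})$, and let $S_i$ be the support of $g_i$.
Whatever the seed, every $g_i$ is $(t,\eta)$-thin by Lemma~\ref{faces}.
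We choose the entries of the seed one after the other so that for $i=0,\ldots,r$,
\begin{equation} \label{separated}
\text{distinct points of $S_i$ are at distance greater than $4\eta k_i$.}
\end{equation}
This suffices, because two points of $S_r$ are at distance at most $2D<4\eta k_r$.

For $i=0$, (\ref{separated}) follows from~(\ref{wzero}), since all points of $S_0$ have the same weight.
Proposition~\ref{packing} then gives $h_{S_0}(1)\leq N$.
So $S_0$ lies in the affine hull of at most $N$ of its points, and each of these has at most $D$ nonzero coordinates.
Hence the set $J$ of indices of the variables occurring in $g_0$ has at most $ND$ elements.
By Lemma~\ref{fks} we can choose $a$ so that $\pi_a$ is injective on $J$.

Assume now that~(\ref{separated}) holds for some $i<r$.
Proposition~\ref{packing} gives $h_{S_i}(k_i)\leq N$.
We deduce that
$$h_{S_i}(k_{i+1})\leq N^4.$$
Indeed, if $k_{i+1}=4k_i$ this follows from~(\ref{submult}).
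Otherwise $2^{\sqrt{k_i}}>N$, and it follows from Lemma~\ref{growth} applied to the integer $\sqrt{k_i}$.
By~(\ref{submult}) again, $h_{S_i}(8\eta k_{i+1})\leq N^{32\eta}$.

Let $V$ be the set of nonzero differences of points of $S_i$ which have norm at most $4\eta k_{i+1}$.
Lemma~\ref{differences} shows that $|V|\leq N^{64\eta}$.
The coordinates of these vectors vanish outside $J$ and have absolute value at most $D<q$.
By Lemma~\ref{hash} we can choose $b_{i+1}$ so that $\langle w^{(i+1)},v\rangle\neq 0$ for all $v\in V$.
The points of $S_{i+1}\subseteq S_i$ all have the same weight for $w^{(i+1)}$, so no difference of two of them lies in $V$.
This proves~(\ref{separated}) for $i+1$. \qed
\end{proof}

We can now define two sets of points with positive integer coordinates.
The set $\mathcal P$ of \emph{base points} consists of the points
$$\bigl(u^{w^{(0)}_1},\ldots,u^{w^{(0)}_n}\bigr),\qquad 1\leq u\leq t\delta q_0.$$
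The set $\mathcal D$ of \emph{directions} consists of the points $v$ with coordinates
\begin{equation} \label{directions}
v_l=\prod_{i=0}^r u_i^{\,w^{(i)}_l},
\end{equation}
for all seeds and all integers $1\leq u_0\leq Dq_0$ and $1\leq u_1,\ldots,u_r\leq Dq$. We have
\begin{equation} \label{size}
|\mathcal P|\cdot|\mathcal D|\leq t\delta q_0\cdot Dq_0^2\,(Dq^2)^r=n^{O(\delta)}\,t^{O(\delta\log\log t)},
\end{equation}
and all the coordinates have $(nt)^{O(\delta)}$ bits.

\begin{theorem}[Hitting Set Construction] \label{hit_theorem}
Let $f\in K[X]$ be a nonzero sum of at most $t$ $\delta$-terms.
There are $p\in\mathcal P$ and $v\in\mathcal D$ such that the univariate polynomial $\varphi(Z)=f(p+Zv)$ is nonzero.
If the terms have real coefficients, $\varphi$ has fewer than $2t^4(n+\delta)$ distinct real roots.
\end{theorem}
\begin{proof}
By~(\ref{wzero}), distinct monomials of degree at most $\delta$ have distinct weights for $w^{(0)}$.
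So the substitution $X_l=U^{w^{(0)}_l}$ sends $\prod_jR_j$ to a nonzero polynomial in $U$ of degree less than $t\delta q_0$.
Hence $\mathcal P$ contains a regular point $p$.

Let $g$ be the lowest homogeneous part of $f(p+X)$.
By Proposition~\ref{local} it satisfies the hypotheses of Theorem~\ref{isolation}; take the seed given by that theorem.
Then exactly one exponent $m$ in the support of $g$ minimizes the tuple $(\langle w^{(0)},m\rangle,\ldots,\langle w^{(r)},m\rangle)$ lexicographically.
So the substitution~(\ref{directions}) sends $g$ to a nonzero polynomial in $u_0,\ldots,u_r$.
Its degree is less than $Dq_0$ in $u_0$ and less than $Dq$ in each other variable.
Hence $g(v)\neq 0$ for some $v\in\mathcal D$.
Since $g(v)$ is the coefficient of $Z^{\deg g}$ in $\varphi$, the first assertion follows.

For the second assertion we use the Wronskian method of~\cite{KPT15}.
Let $\tau_j=T_j(p+Zv)$ and $B_j=R_j(p+Zv)\prod_l(p_l+Zv_l)$.
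The polynomial $B_j$ is nonzero, has degree at most $M=n+\delta$, and vanishes at all roots of $\tau_j$.
Renumber the terms so that $\tau_1,\ldots,\tau_e$ is a basis of the span of the $\tau_j$.
Let $W_i\neq 0$ be the Wronskian of $\tau_1,\ldots,\tau_i$.
As $B_j\tau_j'/\tau_j$ is a polynomial of degree less than $M$, the argument used for~(\ref{derivative}) gives
$$W_i=A_i\prod_{j\leq i}\tau_jB_j^{-(i-1)}\quad\text{with }\deg A_i\leq i(i-1)M.$$
So $W_1\cdots W_e$ has at most $tM+\sum_{i\leq t}i(i-1)M\leq t^3M$ distinct real roots.
On an interval where none of $W_1,\ldots,W_e$ vanishes, a nonzero linear combination of $\tau_1,\ldots,\tau_e$ has at most $e-1$ roots.
This is a classical consequence of Rolle's theorem (see~\cite{KPT15}).
The number of distinct real roots of $\varphi$ is therefore at most $t^3M+(t-1)(t^3M+1)<2t^4M$. \qed
\end{proof}

Theorem~\ref{simple_hit} follows by taking the points $p+zv$ with $p\in\mathcal P$, $v\in\mathcal D$ and $z$ an integer.
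We let $z$ range from 1 to $2t^4(n+\delta)$ in the real case, and from 0 to $d$ in the general case.
The size bounds follow from~(\ref{size}).
These sets are hitting sets for all sums of $t$ $\delta$-terms, under the same hypotheses on the field or on the degree.

\section{Factors of Lacunary Polynomials} \label{factor_section}

In this section $\delta$ is fixed, and the implied constants may depend on it.
We first treat sparse polynomials whose degree is counted in unary.

\begin{proposition} \label{sparse}
Let $g\in\zz[X]$ be nonzero, with at most $s\geq 4$ terms, degree at most $d\geq 1$, and coefficients of at most $B$ bits.
The following tasks can be performed in deterministic time $(nB)^{O(1)}(sd)^{O(\log\log(sd))}$:
\begin{itemize}
\item[(i)] decide whether a given nonconstant $Q\in\zz[X]$, of degree at most $\delta$ and with coefficients of at most $B$ bits, divides $g$ in $\qq[X]$;
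\item[(ii)] find the irreducible factors of $g$ of degree at most $\delta$, with their multiplicities.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Every irreducible factor of $Q$ involves some variable.
By Gauss's lemma, it suffices to check that for each variable $Y$ occurring in $Q$, the polynomial $Q$ divides $g$ in $F[Y]$, where $F$ is the field of rational functions in the other variables.
Write $Q=\sum_{i=0}^e Q_iY^i$ with $Q_e\neq 0$.

Let $A_0,\ldots,A_e$ be indeterminates.
For $0\leq j\leq d$, pseudo-division computes forms $\rho_{ij}\in\zz[A_0,\ldots,A_e]$ of degree $d$ such that
$$A_e^d\,Y^j\equiv\sum_{i<e}\rho_{ij}\,Y^i \pmod{A_0+A_1Y+\cdots+A_eY^e}.$$
Each $\rho_{ij}$ has at most $(d+1)^e$ monomials.
Substitute $Q_i$ for $A_i$ and apply this identity to every term of $g$.
The remainder of $Q_e^dg$ modulo $Q$ is then written as a sum of at most $s\delta(d+1)^\delta$ terms of the form $cX^\alpha Q_0^{\beta_0}\cdots Q_e^{\beta_e}$.
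The nonzero ones are $\delta(\delta+1)$-terms, with exponents at most $d+\delta$.
We test whether the remainder is zero by evaluating it on the hitting set of Section~\ref{hitting}.
Each evaluation takes polynomial time.

(ii) Let $\ell_1,\ldots,\ell_n$ be the first $n$ primes.
By a Vandermonde argument, one of the points $p=(\ell_1^i,\ldots,\ell_n^i)$ with $0\leq i<s$ satisfies $g(p)\neq 0$.
Take $w=w^{(0)}$ as in~(\ref{wzero}).
For a polynomial $P$, put
$$\widetilde P(Y,Z)=P(p_1+YZ^{w_1},\ldots,p_n+YZ^{w_n}).$$
The ring homomorphism $P\mapsto\widetilde P$ is injective on polynomials of degree at most $\delta$.

The bivariate polynomial $\widetilde g$ has polynomial degree, so we can factor it in deterministic polynomial time~\cite{LLL82,Kal85}.
Since $\widetilde g(0,Z)=g(p)$ is a nonzero constant, each irreducible factor has positive degree in $Y$.
So there are at most $d$ factors, counted with multiplicity.
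If $Q$ divides $g$ and $\deg Q\leq\delta$, then $\widetilde Q$ is a scalar times a product of at most $\delta$ of them.
For each of the at most $(d+1)^\delta$ such products, we solve a linear system to find its preimage of degree at most $\delta$, if there is one.
We keep the nonconstant preimages that divide $g$, using~(i).

Up to scalars, this lists all nonconstant divisors of $g$ of degree at most $\delta$.
The irreducible ones are those with no proper divisor in the list.
If $Q$ is irreducible and involves the variable $X_l$, its multiplicity is the least $m$ such that $Q$ does not divide $\partial^mg/\partial X_l^m$.
This is again tested by~(i). \qed
\end{proof}

To handle exponents in binary we need a gap theorem, in the style of~\cite{Grenet16}.
We derive it from the following weak form of a theorem of Brownawell and Masser~\cite{BM86}.
Let $C$ be a smooth projective curve of genus $\mathfrak g$ over an algebraically closed field of characteristic zero.
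Let $u_1,\ldots,u_e$ be nonzero rational functions on $C$ whose zeros and poles lie in a finite set $\Sigma$.
If $u_1+\cdots+u_e=0$ and no nonempty proper subsum vanishes, then
\begin{equation} \label{bm}
\deg(u_i/u_j)\leq\binom e2\,(2\mathfrak g+|\Sigma|)\quad\text{for all } i,j.
\end{equation}

\begin{lemma} \label{gap}
Let $Q\in\qq[X]$ be irreducible, of degree at most $\delta$, and suppose that its support is not contained in a line.
Let $g=g_1+g_2$, where $g_1,g_2\in\qq[X]$ have at most $s$ terms in total.
Suppose that for some $l$, every exponent of $X_l$ in $g_2$ exceeds every exponent of $X_l$ in $g_1$ by more than $4s^2\delta^3$.
Then for all $m$, $Q^m$ divides $g$ if and only if it divides both $g_1$ and $g_2$.
\end{lemma}
\begin{proof}
Since $Q$ is not a monomial, there is an $i$ such that $\theta_iQ$ is not a scalar multiple of $Q$, and hence not divisible by $Q$.
Then $Q^m$ divides a polynomial $P$ if and only if $Q$ divides $\theta_i^kP$ for all $k<m$.
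The operator $\theta_i$ does not enlarge supports.
So it suffices to show that if $Q$ divides $g$, it divides $g_1$.

This is clear if $X_l$ does not occur in $Q$.
Otherwise the exponent of $X_l$ is not constant on the support of $Q$, because $Q$ is irreducible and is not a monomial.
We can therefore find $l'$ such that the projection of the support on the coordinates $l,l'$ is not contained in a line.
Put $x=X_l$ and $y=X_{l'}$, and let $F$ be the field of rational functions in the other variables.
Then $Q$ is irreducible in $F[x,y]$.
Its irreducible factors over the algebraic closure $\overline F$ are conjugate, so they all have the same two-dimensional Newton polygon.
Let $C$ be the smooth projective curve defined by one of them, and let $\Sigma$ be the set of zeros and poles of $x$ and $y$ on $C$.
We have
$$2\mathfrak g+|\Sigma|\leq(\delta-1)(\delta-2)+3\delta\leq 3\delta^2.$$

No monomial $x^ay^b$ with $(a,b)\neq(0,0)$ is constant on $C$, since the factors of a binomial have collinear supports.
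Hence there are two points of $\Sigma$ at which the integer vectors $(\ord x,\ord y)$ are linearly independent.
Their entries have absolute value at most $\delta$.
Cramer's rule gives $|a|\leq 2\delta\deg(x^ay^b)$ for all integers $a,b$.

The terms of $g$, viewed as functions on $C$, add up to zero.
Partition them into minimal vanishing subsums.
By~(\ref{bm}), the ratio of two terms in the same subsum has degree at most $2s^2\delta^2$.
Their exponents of $x$ thus differ by at most $4s^2\delta^3$.
So each subsum lies entirely in $g_1$ or entirely in $g_2$, and $g_1$ vanishes on $C$.
It follows that $Q$ divides $g_1$ in $F[x,y]$, and hence in $\qq[X]$ by Gauss's lemma. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{factors}]
Let $s$ be the number of terms of $g$.
We sort the irreducible factors $Q$ according to the dimension of their support.

In dimension zero, $Q$ is a variable. Its multiplicity is its smallest exponent in $g$.

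In dimension one, $Q$ is a monomial times $P(X^v)$.
Here $v\in\zz^n$ is primitive with $|v|\leq 2\delta$, and $P$ is an irreducible univariate polynomial of degree at most $\delta$ with $P(0)\neq 0$.
Conversely, every such pair $(v,P)$ defines an irreducible polynomial.
For each of the $n^{O(1)}$ possible vectors $v$, group the terms of $g$ by cosets of $\zz v$.
This gives $g=\sum_\kappa X^{\alpha_\kappa}g_\kappa(X^v)$ with univariate lacunary polynomials $g_\kappa$.
The multiplicity of $Q$ in $g$ is the smallest multiplicity of $P$ in the $g_\kappa$.
Lenstra's algorithm~\cite{Len99} finds the irreducible factors of degree at most $\delta$ of each $g_\kappa$, with multiplicities, in deterministic polynomial time.

For the remaining factors, split $g$ as long as some piece has a gap as in Lemma~\ref{gap}.
We obtain $g=\sum_\kappa X^{\alpha_\kappa}g_\kappa$ with at most $s$ pieces, where each $g_\kappa$ has degree at most $4s^3\delta^3$ in every variable.
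By Lemma~\ref{gap}, the multiplicity of $Q$ in $g$ is its smallest multiplicity in the $g_\kappa$.
We apply Proposition~\ref{sparse} to each $g_\kappa$, with $d=4ns^3\delta^3=L^{O(1)}$. \qed
\end{proof}

\section{Further Remarks} \label{remarks}

Theorem~\ref{hit_theorem} also applies to depth-four circuits whose product gates have moderate fan-in.
By interpolation, a product $Q_1^{\beta_1}\cdots Q_m^{\beta_m}$ is a linear combination of at most $\prod_i(\beta_i+1)$ powers of linear combinations of the $Q_i$.
So a sum of $t$ products of $m$ polynomials of degree at most $\delta$ has the form~(\ref{expression}) with $t2^m$ terms.
In particular, for $m=O(\log t)$ the bounds of Theorem~\ref{simple_hit} hold unchanged.

We close with three questions.
\begin{enumerate}
\item Can the factor $\log\log t$ be removed?
Each round of Theorem~\ref{isolation} costs only $t^{O(\delta)}$, but the costs multiply.
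One would like a single weight vector of polynomial size that does the work of all the rounds.
This would put the problem of Theorem~\ref{factors} in deterministic polynomial time.
For powers of linear forms the same factor was removed in~\cite{BLMSSS26}, by a differential equation whose order is the dimension of the space of partial derivatives.
That dimension is too large when $\delta\geq 2$.

\item What happens in small characteristic?
There the operators $X^\gamma\partial^\gamma$ no longer see all polynomials in the exponents, and the degree bound of Proposition~\ref{local} fails.

\item Our real hitting sets do not depend on the exponents.
When these are written in binary, however, the values of~(\ref{expression}) on the hitting set can have exponentially many bits.
We avoided this in Section~\ref{factor_section} by means of a gap theorem.
Is there an equally fast identity test on a Turing machine for all expressions~(\ref{expression}) with binary exponents?
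Taking the $Q_j$ constant shows that such a test would have to decide whether a sum of powers of integers $\sum_jc_ja_j^{\beta_j}$ is zero.
\end{enumerate}

\small

\begin{thebibliography}{99}

\bibitem{Agra05}
M.~Agrawal.
\newblock Proving lower bounds via pseudo-random generators.
\newblock In {\em Proc. FSTTCS}, pages 92--105, 2005.

\bibitem{BLMSSS26}
S.~Bhardwaj, F.~Lakhani, P.~Mukhopadhyay, R.~Saptharishi, P.~Shastri, and A.~K. Sinhababu.
\newblock Hitting sets from derivations: {Waring} rank and noncommutative {ABPs}.
\newblock arXiv:2609.34436, 2026.

\bibitem{BD10}
A.~Bostan and P.~Dumas.
\newblock Wronskians and linear independence.
\newblock {\em American Mathematical Monthly}, 117(8):722--727, 2010.

\bibitem{BM86}
W.~D. Brownawell and D.~W. Masser.
\newblock Vanishing sums in function fields.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 100(3):427--434, 1986.

\bibitem{CS26}
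A.~Chuyoon and A.~Shpilka.
\newblock On factorization of sparse polynomials of bounded individual degree.
\newblock arXiv:2603.07589, 2026.

\bibitem{CLO}
D.~Cox, J.~Little, and D.~O'Shea.
\newblock {\em Ideals, Varieties, and Algorithms}.
\newblock Springer, 4th edition, 2015.

\bibitem{DST24}
P.~Dutta, A.~Sinhababu, and T.~Thierauf.
\newblock Derandomizing multivariate polynomial factoring for low degree factors.
\newblock In {\em Proc. APPROX/RANDOM}, 2024.

\bibitem{FGT16}
S.~Fenner, R.~Gurjar, and T.~Thierauf.
\newblock Bipartite perfect matching is in quasi-{NC}.
\newblock In {\em Proc. STOC}, pages 754--763, 2016.

\bibitem{Forbes15}
M.~A. Forbes.
\newblock Deterministic divisibility testing via shifted partial derivatives.
\newblock In {\em Proc. FOCS}, pages 451--465, 2015.

\bibitem{FSS14}
M.~A. Forbes, R.~Saptharishi, and A.~Shpilka.
\newblock Hitting sets for multilinear read-once algebraic branching programs, in any order.
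\newblock In {\em Proc. STOC}, pages 867--875, 2014.

\bibitem{FKS84}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
\newblock Storing a sparse table with $O(1)$ worst case access time.
\newblock {\em Journal of the ACM}, 31(3):538--544, 1984.

\bibitem{Grenet16}
B.~Grenet.
\newblock Bounded-degree factors of lacunary multivariate polynomials.
\newblock {\em Journal of Symbolic Computation}, 75:171--192, 2016.

\bibitem{GKKS14}
A.~Gupta, P.~Kamath, N.~Kayal, and R.~Saptharishi.
\newblock Approaching the chasm at depth four.
\newblock {\em Journal of the ACM}, 61(6), 2014.

\bibitem{GTV21}
R.~Gurjar, T.~Thierauf, and N.~K. Vishnoi.
\newblock Isolating a vertex via lattices: polytopes with totally unimodular faces.
\newblock {\em SIAM Journal on Computing}, 50(2):636--661, 2021.

\bibitem{HS82}
J.~Heintz and C.-P. Schnorr.
\newblock Testing polynomials which are easy to compute.
\newblock In {\em Proc. STOC}, pages 262--272, 1980.

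\bibitem{KI04}
V.~Kabanets and R.~Impagliazzo.
\newblock Derandomizing polynomial identity tests means proving circuit lower bounds.
\newblock {\em Computational Complexity}, 13(1-2):1--46, 2004.

\bibitem{Kal85}
E.~Kaltofen.
\newblock Polynomial-time reductions from multivariate to bi- and univariate integral polynomial factorization.
\newblock {\em SIAM Journal on Computing}, 14(2):469--489, 1985.

\bibitem{KaKoi05}
E.~Kaltofen and P.~Koiran.
\newblock On the complexity of factoring bivariate supersparse (lacunary) polynomials.
\newblock In {\em Proc. ISSAC}, 2005.

\bibitem{KaKoi06}
E.~Kaltofen and P.~Koiran.
\newblock Finding small degree factors of multivariate supersparse (lacunary) polynomials over algebraic number fields.
\newblock In {\em Proc. ISSAC}, 2006.

\bibitem{KST26}
N.~Kaplan, A.~Shpilka, and Y.~Tal.
\newblock {PIT} and reconstruction for sums of powers.
\newblock arXiv:2611.07106, 2026.

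\bibitem{Kayal12}
N.~Kayal.
\newblock An exponential lower bound for the sum of powers of bounded degree polynomials.
\newblock ECCC Report TR12-081, 2012.

\bibitem{KSS14}
N.~Kayal, C.~Saha, and R.~Saptharishi.
\newblock A super-polynomial lower bound for regular arithmetic formulas.
\newblock In {\em Proc. STOC}, pages 146--153, 2014.

\bibitem{KS01}
A.~Klivans and D.~Spielman.
\newblock Randomness efficient identity testing of multivariate polynomials.
\newblock In {\em Proc. STOC}, pages 216--223, 2001.

\bibitem{Koi09}
P.~Koiran.
\newblock A hitting set construction, with applications to arithmetic circuit lower bounds.
\newblock arXiv preprint, 2009.

\bibitem{KPT15}
P.~Koiran, N.~Portier, and S.~Tavenas.
\newblock A {Wronskian} approach to the real $\tau$-conjecture.
\newblock {\em Journal of Symbolic Computation}, 68:195--214, 2015.

\bibitem{KRS24}
M.~Kumar, V.~Ramanathan, and R.~Saptharishi.
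\newblock Deterministic algorithms for low degree factors of constant depth circuits.
\newblock In {\em Proc. SODA}, 2024.

\bibitem{LLL82}
A.~K. Lenstra, H.~W. Lenstra, and L.~Lov\'asz.
\newblock Factoring polynomials with rational coefficients.
\newblock {\em Mathematische Annalen}, 261:515--534, 1982.

\bibitem{Len99}
H.~W. Lenstra.
\newblock Finding small degree factors of lacunary polynomials.
\newblock In {\em Number Theory in Progress}, pages 267--276, 1999.

\bibitem{Saxena08}
N.~Saxena.
\newblock Diagonal circuit identity testing and lower bounds.
\newblock In {\em Proc. ICALP}, pages 60--71, 2008.

\end{thebibliography}

\end{document}
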